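\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{Tilings of the Sphere by Small Tiles of Few Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We study how many non-congruent tiles are needed to tile the sphere by tiles of diameter at most $\epsilon$. The evident constructions use at least a constant times $1/\epsilon$ shapes. We prove that $3\log_2(1/\epsilon)+8$ shapes of simple polygons are enough. For edge-to-edge tilings by triangles with bounded vertex degree, we prove that $O(\log^2(1/\epsilon))$ shapes are enough, and that a constant times $\log(1/\epsilon)$ shapes are necessary.
\end{abstract}

\section{Introduction}

The plane can be tiled by congruent tiles that are as small as we like. The sphere has no similarities, and its known tilings by congruent polygons are all coarse. The edge-to-edge ones are now classified, starting with triangles \cite{so,ua}, continuing with the pentagons of Wang and Yan \cite{wy}, and ending with the work of Cheung, Luk and Yan \cite{cly1,cly2}. In this classification, the tilings with many tiles are the earth map tilings and their modifications. Their tiles are thin, but not small.

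In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked whether the sphere can be tiled by congruent connected tiles of arbitrarily small diameter. We consider the quantitative form of this question for polygons. The {\em mesh} of a tiling is the largest diameter of a tile, and a {\em shape} is a congruence class of tiles. How many shapes are needed to reach mesh $\epsilon$?

For triangles, this is the question of how many different panels a geodesic dome must have. The usual dome is a subdivided icosahedron with about $1/\epsilon^2$ triangles, and its symmetry reduces the count only by a bounded factor. We can do better by taking many congruent thin lunes and cutting each across in the same way. This uses about $1/\epsilon$ shapes, one for each latitude. Symmetry alone cannot improve on this, because every finite group of isometries of the sphere needs at least a constant times $1/\epsilon$ orbits of such tiles. We know of no earlier construction with fewer shapes. The closest work known to us concerns approximate congruence. Singh and Schaefer \cite{ss} reduce the number of triangle classes numerically, and Makai \cite{ma} determines how nearly equal the edges of a fine convex dome can be.

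We show that exponentially fewer shapes are enough, with exact congruence.

\begin{theorem}\label{main1}
For every $0<\epsilon\le 1$, the unit sphere has a tiling by simple polygons, with mesh at most $\epsilon$ and at most $3\log_2(1/\epsilon)+8$ shapes.
\end{theorem}

Some of these polygons have many edges, and the tiling is not edge-to-edge. Both features can be removed at the cost of a second logarithm.

\begin{theorem}\label{main2}
There is a constant $c$ such that, for every $0<\epsilon\le \frac12$, the unit sphere has an edge-to-edge tiling by triangles, with mesh at most $\epsilon$, all vertex degrees less than $10^4$, and at most $c\log^2(1/\epsilon)$ shapes.
\end{theorem}

Replacing each tile by the flat triangle with the same corners gives an inscribed polyhedral surface, not necessarily convex, with $O(\log^2(1/\epsilon))$ different faces and edge lengths. The next theorem shows that a power of the logarithm is the correct order of growth for triangles with bounded vertex degree.

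\begin{theorem}\label{main3}
Suppose a tiling of the unit sphere by triangles, not necessarily edge-to-edge, has $k$ shapes, mesh $\epsilon$, and vertex degrees at most $d$, where $d\ge 3$. Then
\[
k>\frac{2\log(1/(2\epsilon))}{3\log(d+1)}.
\]
\end{theorem}

The construction imitates the division of a plane triangle into four congruent triangles of half the size. For a thin isosceles triangle on the sphere, the four pieces have two different apex angles, and repeating the division doubles the number of shapes at every step. We move the cut slightly, so that the two angles become commensurable. Then all four pieces are filled by fans of one much thinner shape, except for three small polygons at the ends of the fans. In this way three new shapes halve the length of the tiles.

The other ingredients are standard. In Theorem \ref{main2} we use layers that halve the number of edges, as in mesh generation. In Theorem \ref{main3} we round all the angles at once by Dirichlet's theorem, a device familiar from proofs of Dehn's theorem on dissecting a rectangle into squares.

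We do not settle Ruziewicz's question. In particular, Theorem \ref{main3} does not exclude a bounded number of shapes when the polygons may have arbitrarily many edges. We also do not close the gap between the exponents $1$ and $2$ in Theorems \ref{main2} and \ref{main3}. Our triangles are very thin, and we do not know whether Theorem \ref{main2} holds with the angles bounded below.

Section \ref{basic} collects some elementary geometry. Section \ref{div} constructs the subdivision that halves the length. Sections \ref{poly}, \ref{tri} and \ref{lower} prove Theorems \ref{main1}, \ref{main2} and \ref{main3}.

\section{Basic Facts}
\label{basic}

A {\em polygon} is a closed topological disk on the unit sphere, bounded by finitely many great arcs. Triangles are convex. A {\em tiling} is a finite cover by polygons with disjoint interiors. A {\em vertex} of the tiling is a corner of some tile, and its {\em degree} is the number of tiles with a corner there. The tiling is {\em edge-to-edge} if no vertex lies in the interior of an edge of a tile.

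If two polygons intersect in exactly one boundary arc, then their union is a polygon. Central projection turns a polygon inside an open hemisphere into a plane polygon. In particular, such a polygon can be triangulated by diagonals.

\subsection{Lune}

Let $[r,\theta]$ be polar coordinates about a point $O$. The {\em lune} with center $O$ and angle $\gamma$ consists of the points with $0\le r\le\pi$ and $0\le\theta\le\gamma$. We always assume $0<\gamma\le\frac12\pi$. We call $r$ the {\em radius} of the point, and call the curves of constant $\theta$ the {\em rays}. A {\em chord} at radius $r\le\frac12\pi$ is the shortest arc between two points $[r,\theta]$ and $[r,\theta']$ of the lune. It meets each ray between $\theta$ and $\theta'$ exactly once.

\begin{lemma}\label{lune}
In a lune of angle $\gamma$, the distance between two points of radii $r,r'$ lies between $|r-r'|$ and $|r-r'|+\gamma$. The points of a chord at radius $r$ have radii in $[r-\gamma,r]$.
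\end{lemma}

\begin{proof}
The lower bound on the distance is the triangle inequality. For the upper bound, travel along a ray and then along a circle about $O$. In particular, a chord has length at most $\gamma$, so its radii are at least $r-\gamma$. They are at most $r$ because a disk of radius $r\le\frac12\pi$ is convex.
\end{proof}

For $0<u<v\le\frac12\pi$, the {\em trapezoid} $T(u,v,\gamma)$ is the convex quadrilateral with corners $[u,0]$, $[v,0]$, $[v,\gamma]$, $[u,\gamma]$. Its {\em legs} are the two edges on the rays. Its inner and outer {\em bases} are the chords at radii $u$ and $v$. A {\em fan} is a row of copies of a trapezoid about a common center, in which consecutive copies share a leg.

\subsection{Rhombus}

\begin{lemma}\label{rhombus}
In the lune with center $O$ and angle $\gamma$, let $B=[s,0]$ and $C=[s,\gamma]$, where $0<s<\frac12\pi$. Let $D$ be the reflection of $O$ in the great circle $BC$. Then $D$ lies on the middle ray, with radius in $[2s-2\gamma,2s]$. The rhombus $OBDC$ has edges $s$, angles $\gamma$ at $O,D$, and angles $\pi-\phi$ at $B,C$, where
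\[
\tan\tfrac12\phi=\cos s\,\tan\tfrac12\gamma.
\]
Moreover, we have
\[
\gamma\cos s\le\phi<\gamma,\qquad
\frac{\partial\phi}{\partial s}\le-\tfrac12\gamma\sin s.
\]
\end{lemma}

\begin{proof}
Let $M$ be the midpoint of $BC$. Then $OD=2\,OM$, and Lemma \ref{lune} gives the radius of $D$. The right triangle $OMB$ has hypotenuse $s$ and acute angles $\frac12\gamma$, $\frac12(\pi-\phi)$. Therefore $\cos s=\cot\frac12\gamma\,\tan\frac12\phi$.

Let $\tau=\tan\frac12\gamma$, so that $\frac12\gamma\le\tau\le1$ and $\phi=2\arctan(\tau\cos s)$. The bounds on $\phi$ hold because $\arctan$ is increasing and concave on $[0,\infty)$. Finally,
\[
\frac{\partial\phi}{\partial s}
=-\frac{2\tau\sin s}{1+\tau^2\cos^2s}
\le-\tau\sin s\le-\tfrac12\gamma\sin s. \qedhere
\]
\end{proof}

\subsection{Triangle}

\begin{lemma}\label{marked}
Suppose $M$ points are marked on the boundary of a triangle, including its corners. Then the triangle has an edge-to-edge tiling by $3M-2$ triangles, such that the boundary vertices are exactly the marked points, and every vertex has degree at most $6$.
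\end{lemma}

\begin{proof}
By central projection, we may work in the plane. Let $V_1,\dots,V_M$ be the marked points in cyclic order. Take a circle in the interior of the triangle, and let $Q_i$ be the point where the segment from its center to $V_i$ meets the circle. Cut each convex quadrilateral $V_iV_{i+1}Q_{i+1}Q_i$ along $V_iQ_{i+1}$. This gives $2M$ triangles, with three at each $V_i$ and three at each $Q_i$. Cut the convex polygon $Q_1\cdots Q_M$ by a zigzag of diagonals. This gives $M-2$ more triangles, with at most three at each $Q_i$.
\end{proof}

\section{Trapezoid Subdivision}
\label{div}

Fix an integer $n\ge1$, and let
\[
\delta=4^{-n-5},\qquad m=6n+30,\qquad q=2^m=\delta^{-3}.
\]
We construct trapezoids $T_j=T(u_j,v_j,\gamma_j)$ for $0\le j\le n$, such that $T_j$ is tiled by copies of $T_{j+1}$ and three small polygons.

\subsection{Choose the Parameters}

Let
\[
u_j=(j+1)\delta,\qquad \gamma_j=\frac{2\pi}{q^{j+1}},\qquad v_0=\tfrac12\pi.
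\]
By $n+1\le2^n$ and $200\pi m\delta^2<1$, we have
\begin{equation}\label{small}
u_j\le2^{-n-10},\qquad \gamma_j<\frac{\delta}{100m}.
\end{equation}
Given $v_j$ with $j<n$, we will choose a {\em shift} $t_j\in(0,\frac1{10}\delta]$, and set
\begin{equation}\label{rec}
s_j=\tfrac12(u_j+v_j+t_j),\qquad v_{j+1}=v_j-s_j-\delta.
\end{equation}
The sums $\sigma_j=u_j+v_j$ then satisfy $\sigma_{j+1}=\frac12(\sigma_j-t_j)$. For any choice of the shifts, this gives $2^{-j}\sigma_0-\frac1{10}\delta\le\sigma_j\le2^{-j}\sigma_0$. By $1.5<\sigma_0<1.6$ and \eqref{small}, we get
\begin{equation}\label{length}
2^{-j}\le u_j+v_j\le1.6\cdot2^{-j},\qquad v_j-u_j>\delta.
\end{equation}
Since $v_j$ is decreasing, all the trapezoids $T_j$ are defined.

\begin{lemma}\label{shift}
The shift $t_j$ can be chosen such that, for $s=s_j$ and $\gamma=\gamma_j$, the angle $\phi$ in Lemma \ref{rhombus} is $p_j\gamma_{j+1}$, where $p_j$ is an integer and $\frac12q<p_j<q$.
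\end{lemma}

\begin{proof}
As $t_j$ varies, $s_j$ runs over an interval of length $\frac1{20}\delta$. By \eqref{length} and $j<n$, the interval lies in $[2^{-n},1]$, where $\sin s\ge2^{-n-1}>40\delta$ and $\cos s>\frac12$. By Lemma \ref{rhombus}, the ratio $\phi/\gamma_j$ runs over a subinterval of $(\frac12,1)$ of length at least $\delta^2>1/q$. Therefore it takes a value $p_j/q$.
\end{proof}

We choose $t_0,t_1,\dots,t_{n-1}$ in turn by Lemma \ref{shift}.

\subsection{Place the Fans}

For the rest of this section, we fix $j<n$. We write $T,u,v,\gamma,s,t,p$ for the data with index $j$, and $T',u',v'$ for the data with index $j+1$. By \eqref{rec}, we have
\begin{equation}\label{ident}
u'=u+\delta,\qquad v-s=v'+\delta,\qquad s=u'+v'+t,\qquad 2s-v=u+t.
\end{equation}

Take the rhombus $OBDC$ of Lemma \ref{rhombus}. See Figure \ref{fig}. The points $B,C$ lie on the legs of $T$, and the chord $BC$ separates the two bases. The radius of $D$ is at least $2s-2\gamma>v$, so $D$ lies beyond the outer base. Therefore the arcs $BD$ and $CD$ leave $T$ at distinct points $P$ and $P'$ of the outer base.

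\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.1]
\filldraw[fill=gray!35] (14:0.7)--(14:9.4)--(-14:9.4)--(-14:0.7)--cycle;
\foreach \a in {-14,-7,0,7}
{
\filldraw[fill=white] (\a:1.3)--(\a:3.6)--(\a+7:3.6)--(\a+7:1.3)--cycle;
\filldraw[fill=white,shift={(9.994,0)},rotate=180]
  (\a:1.3)--(\a:3.6)--(\a+7:3.6)--(\a+7:1.3)--cycle;
}
\foreach \b in {14,-14}
\foreach \a in {-14,-4.667,4.667}
\filldraw[fill=white,shift={(\b:5.15)}]
  (\a:1.3)--(\a:3.6)--(\a+9.333:3.6)--(\a+9.333:1.3)--cycle;
\draw[dashed] (0,0)--(14:5.15)--(9.994,0)--(-14:5.15)--cycle;
\draw[dashed] (14:5.15)--(-14:5.15);
\node[left] at (0,0) {$O$};
\node[right] at (9.994,0) {$D$};
\node[below] at (-14:5.15) {$B$};
\node[above] at (14:5.15) {$C$};
\node at (9.38,-0.45) {$P$};
\node at (9.42,0.48) {$P'$};
\node at (0.95,0.6) {$J_1$};
\node at (4.35,0) {$J_2$};
\node at (8.8,2.5) {$J_3$};
\end{tikzpicture}
\caption{A trapezoid is divided into four fans (white) and three joints (gray). The angles and the sizes of the joints are greatly exaggerated.}
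\label{fig}
\end{figure}

The arcs $BC,BP,CP'$ cut $T$ into four convex pieces. We denote by $R_O$ the quadrilateral between the inner base and $BC$, by $R_D$ the quadrilateral $BCP'P$, and by $R_B,R_C$ the triangles with apexes $B,C$.

For $Z=O,B,C,D$, the piece $R_Z$ lies in a lune with center $Z$. The angle of the lune is $\gamma=q\gamma_{j+1}$ for $Z=O,D$, and is $\phi=p\gamma_{j+1}$ for $Z=B,C$. Each ray of this lune meets $R_Z$ in a segment. Lemma \ref{lune} and \eqref{ident} give the following bounds for the distances from $Z$ to the two ends of the segment.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$Z$ & near end & far end \\
\hline\hline
$O$ & $\le u=u'-\delta$ & $\ge s-\gamma$ \\
\hline
$D$ & $\le 2s-v+2\gamma=u'-\delta+t+2\gamma$ & $\ge s-\gamma$ \\
\hline
$B,C$ & $0$ & $\ge v-\gamma-s=v'+\delta-\gamma$ \\
\hline
\end{tabular}
\end{center}
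By $s>v'+\delta$, $t\le\frac1{10}\delta$ and \eqref{small}, in all four cases we have
\begin{equation}\label{margin}
\text{near end}<u'-\tfrac12\delta,\qquad \text{far end}>v'+\tfrac12\delta.
\end{equation}

We fill the angle at $Z$ by a fan of copies of $T'$ with center $Z$. There are $q$ copies for $Z=O,D$, and $p$ copies for $Z=B,C$. By \eqref{margin} and Lemma \ref{lune}, the fan lies in $R_Z$. It cuts $R_Z$ into three polygons: a near part $N_Z$, the fan itself, and a far part $F_Z$.

\subsection{Verify the Joints}

We collect the near and far parts into three {\em joints}
\[
J_1=N_O,\qquad J_2=F_O\cup F_D\cup N_B\cup N_C,\qquad J_3=N_D\cup F_B\cup F_C.
\]

\begin{lemma}\label{step}
The joints are disjoint polygons of diameter at most $4u'$. Together with $2p+2q$ copies of $T'$, they tile $T$.
\end{lemma}

\begin{proof}
We measure distances along $BP$ from $B$. By $BD=s=u'+v'+t$, the two sides of $BP$ are occupied as follows:
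\begin{equation}\label{fault}
\begin{array}{llll}
R_B\colon & N_B\text{ on }[0,u'], & \text{fan on }[u',v'], & F_B\text{ on }[v',BP];\\
R_D\colon & F_D\text{ on }[0,u'+t], & \text{fan on }[u'+t,v'+t], & N_D\text{ on }[v'+t,BP].
\end{array}
\end{equation}
The same holds along $CP'$. The polygons $F_O,F_D$ intersect in $BC$. The disjoint polygons $N_B,N_C$ each meet $F_O\cup F_D$ in one boundary arc. The disjoint polygons $F_B,F_C$ each meet $N_D$ in one boundary arc. Therefore the joints are polygons. They are disjoint by \eqref{fault} and $u'+t<v'$.

Each $N_Z$ lies within distance $u'$ of $Z$. The corners of $R_Z$ are within distance $s$ of $Z$, so in the lune with center $Z$, the points of $F_Z$ have radii in $[v'-\gamma,s]$. At radius $s$, this lune contains $B$ if $Z=O,D$, and contains $D$ if $Z=B,C$. By Lemma \ref{lune}, $F_Z$ lies within distance $s-v'+2\gamma=u'+t+2\gamma<2u'$ of that point. Since $BC\le\gamma$, the joints $J_1,J_2,J_3$ lie within distance $2u'$ of $O,B,D$ respectively.
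\end{proof}

We will also need the edges of the joints. The inner bases of a fan form a {\em chain} of edges, and so do the outer bases. The boundaries of $J_1,J_2,J_3$ contain one, four and three chains respectively. Each joint has one edge on each leg of $T$. The inner base of $T$ is an edge of $J_1$, and the outer base is an edge of $J_3$. Finally, each of $J_2,J_3$ has two edges of length $t$, one on $BP$ and one on $CP'$. The points $B,C,P,P'$ are not corners of the joints.

By \eqref{ident}, each leg of $T$ is divided into five segments, belonging alternately to joints and copies of $T'$, with lengths
\begin{equation}\label{leg}
\delta,\quad v'-u',\quad 2u'+t,\quad v'-u',\quad \delta.
\end{equation}

\section{Tiling by Polygons}
\label{poly}

We place a closed fan of $q$ copies of $T_0=T(\delta,\frac12\pi,2\pi/q)$ around each pole, with the outer bases matching along the equator. What remains is two {\em caps}, which are congruent regular $q$-gons of circumradius $\delta$. We divide every copy of $T_0$ by Lemma \ref{step}, then every copy of $T_1$, and so on until we reach $T_n$. This gives a tiling $\mathcal P$ of the sphere.

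\begin{proof}[Proof of Theorem \ref{main1}]
The shapes in $\mathcal P$ are the cap, the trapezoid $T_n$, and three joints for each $j<n$. Therefore there are at most $3n+2$ shapes. By Lemma \ref{step} and \eqref{small}, the caps and joints have diameter at most $2^{-n-8}$. By Lemma \ref{lune} and \eqref{length}, the diameter of $T_n$ is at most $v_n-u_n+2\gamma_n<2^{1-n}$. The theorem follows by taking $n=\lceil\log_2(1/\epsilon)\rceil+1$.
\end{proof}

The tiling $\mathcal P$ fails to be edge-to-edge only in a very limited way. The reason is that \eqref{leg} reads the same in both directions.

\begin{lemma}\label{contact}
The tiling $\mathcal P$ has the following properties.
\begin{enumerate}
\item The interior of an edge of a tile contains at most one vertex. Such a vertex is at distance $t_j$ from an end of the edge, for some $j<n$. The edges of chains and caps contain no such vertex.
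\item Every point belongs to at most four tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P_j$ be the tiling of $T_j$ obtained by all the later subdivisions. Along the boundary of $T_j$, it has the following structure.
\begin{itemize}
\item[(a)] Each base is an edge of one tile. No other tile of $\mathcal P_j$ contains a point of this base, or a point of a leg at distance less than $\delta$ from its end on this base.
\item[(b)] Each leg is a union of edges of tiles, and the ends of these edges are the only vertices of $\mathcal P_j$ on it. The lengths of the edges form a sequence $\Lambda_j$ that is the same for both legs, reads the same in both directions, and has all terms at least $\delta$. Each point of a leg belongs to at most two tiles of $\mathcal P_j$.
\end{itemize}
This is clear for $j=n$, and follows for smaller $j$ by downward induction. Indeed, \eqref{leg} gives $\Lambda_j=(\delta,\Lambda_{j+1},2u_{j+1}+t_j,\Lambda_{j+1},\delta)$.

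Every edge of a tile of $\mathcal P$ lies on an arc where two pieces meet, either in the initial tiling or in one application of Lemma \ref{step}. There are three kinds of such arcs: a base of a trapezoid, a common leg of two trapezoids in one fan, and the part $[u',v'+t]$ of $BP$ or $CP'$. By (a) and (b), the edges on the two sides agree for the first two kinds.

For the third kind, let $S$ be the set of partial sums of $\Lambda_{j+1}$, including $0$. By \eqref{fault} and the symmetry of $\Lambda_{j+1}$, the vertices on the arc are $u'+S$ and $u'+t+S$. The gaps in $S$ are at least $\delta>t$. Therefore each edge on either of the two legs contains one vertex in its interior, at distance $t$ from an end. The two edges of length $t$ contain none. This proves the first statement.

We prove the second statement for $\mathcal P_j$ by downward induction. A point of $T_j$ belongs to at most two copies of $T_{j+1}$, and to at most one of the three joints. If it belongs to a joint, then by (a) and $t<\delta$, it belongs to at most one tile in each copy. This gives at most three tiles. If it belongs to two copies and no joint, then it lies on a leg of both, and (b) gives at most four tiles. If it belongs to one copy and no joint, we use the induction. For $\mathcal P$ itself, it remains to consider points on the bases and legs of the copies of $T_0$. By (a) and (b), these also belong to at most four tiles.
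\end{proof}

\section{Tiling by Triangles}
\label{tri}

A joint has at least $q$ edges, so triangulating it directly could give too many shapes. We first remove the chains, using only $O(m)$ shapes for each.

\subsection{Collar}

Consider a fan of $h$ copies of $T'=T_{j+1}$ with center $Z$, where $h=p_j$ or $q$. We use polar coordinates about $Z$, so that the legs lie on the rays $\theta=a\gamma_{j+1}$, $0\le a\le h$. For $0\le i\le m$, let
\[
r_i=v'+\frac{i\delta}{4m}\ \text{ for the outer chain},\qquad
r_i=u'-\frac{i\delta}{4m}\ \text{ for the inner chain}.
\]
Let $L_i$ be the path of chords through the points $[r_i,(1+a)\gamma_{j+1}]$, where $0\le a\le h-2$, and $a$ is either a multiple of $2^i$ or equal to $h-2$. Then $L_0$ is the chain without its first and last edges. By $h-2<2^m$, the path $L_m$ is a single chord.

By Lemma \ref{lune}, the radii of $L_i$ lie in $[r_i-\gamma_j,r_i]$. By \eqref{small}, the paths are therefore disjoint. We call the region between $L_0$ and $L_m$ the {\em collar} of the chain. By \eqref{margin}, it lies in $F_Z$ or $N_Z$, and meets the boundary of that part only in $L_0$.

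We cut the layer between $L_{i-1}$ and $L_i$ along the rays through the corners of $L_i$. The pieces are quadrilaterals and pentagons, which we call {\em cells}. In each layer, all the cells except possibly the last are rotations of each other about $Z$. Therefore the collar is tiled edge-to-edge by cells of at most $2m$ shapes.

Removing all the collars from a joint leaves a polygon, which we call its {\em core}. In the core, each chain is replaced by five edges: the first and last edges of the chain, the chord $L_m$, and two {\em radial edges}. Therefore a core has at most $24$ edges. Each radial edge has $m-1$ corners of cells in its interior. No new vertex appears on the boundary of the joint.

We treat the caps similarly. After central projection, a cap is a regular plane $2^m$-gon. Inside it we draw concentric regular polygons with $2^{m-1},2^{m-2},\dots,4$ edges. Each has half the circumradius of the previous one, and has its corners on the rays through every other corner of the previous one. By $\cos\frac18\pi>\frac12$, each lies in the interior of the previous one. Radial segments cut each layer into congruent pentagons. Together with the central square, this tiles the cap edge-to-edge by cells of $m-1$ shapes.

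\subsection{Count the Shapes}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $n=\lceil\log_2(1/\epsilon)\rceil+1$. We refine $\mathcal P$ in three steps, so the mesh remains at most $\epsilon$.

First, we divide the joints and caps into cells and cores. The tiles are now copies of $O(mn)$ cells, $3n$ cores, and $T_n$. A point of a joint or cap belongs to at most four of its pieces. By Lemma \ref{contact}, every point of the sphere belongs to at most $16$ tiles.

Second, we triangulate each of these polygons by diagonals, and cut each triangle into three from an interior point. We do this in the same way in all copies of the polygon. Each polygon becomes at most $66$ triangles. In each triangle, only the edge opposite the chosen interior point can have vertices in its interior.

Third, we mark all the vertices on the boundary of each triangle and apply Lemma \ref{marked}, in the same way for congruent marked triangles. This adds no vertex on their boundaries, so the result is an edge-to-edge tiling by triangles. Every vertex has degree at most $16\cdot66\cdot6<10^4$.

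It remains to count the shapes. By Lemma \ref{contact} and the construction of the cells, the triangles coming from cells are marked only at their corners. They give $O(mn)$ shapes in the third step.

The cores and $T_n$ give $O(n)$ triangles in the second step. Consider one of these. If it contains a radial edge of a core, then all its copies have the same $m-1$ extra marked points, and they give $O(m)$ shapes. Otherwise, by Lemma \ref{contact}, each copy has at most one extra marked point, in one of at most $2n$ positions. The copies then give $O(n)$ shapes.

By $m=6n+30$, the total number of shapes is $O(n^2)=O(\log^2(1/\epsilon))$.
\end{proof}

\section{Lower Bound}
\label{lower}

We use Dirichlet's approximation theorem in the following form. For real numbers $x_1,\dots,x_l$ and a positive integer $Q$, there are integers $1\le r\le Q^l$ and $a_1,\dots,a_l$, such that $|rx_i-a_i|<1/Q$ for all $i$.

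\begin{proof}[Proof of Theorem \ref{main3}]
Let $\pi x_1,\dots,\pi x_{3k}$ be the angles of the $k$ shapes. We apply Dirichlet's theorem with $Q=d+1$, and label each corner of each tile by the corresponding integer $a_i$.

The corners at a vertex have angle sum $\pi$ if the vertex lies inside an edge of a tile, and $2\pi$ otherwise. Therefore the sum of $rx_i$ over these corners is an integer. It differs from the sum of the labels by less than $d/Q<1$, so the two sums are equal.

Let $f$ be the number of tiles. The area of a triangle is its angle sum minus $\pi$, so the sum of all the angles in the tiling is $(f+4)\pi$. Adding over the vertices, we find that the sum of all the labels is $r(f+4)>rf$. Therefore the three labels of some tile add up to at least $r+1$. The area $A$ of this tile satisfies
\[
\frac{rA}{\pi}>(r+1)-\frac3Q-r\ge\frac14.
\]
On the other hand, the tile lies in a disk of radius $\epsilon$, so $A\le\pi\epsilon^2$. We conclude
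\[
4\epsilon^2>\frac1r\ge(d+1)^{-3k},
\]
which is the inequality in the theorem.
\end{proof}

\end{document}
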